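\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\ga{{\mathfrak A}}
\def\gb{{\mathfrak B}}
\def\gd{{\mathfrak D}}
\def\ck{{\mathcal K}}
\def\cs{{\mathcal S}}
\def\cz{{\mathcal Z}}
\def\bc{{\mathbb C}}
\def\be{{\mathbb E}}
\def\bff{{\mathbb F}}
\def\bp{{\mathbb P}}
\def\bu{{\mathbb U}}
\def\bz{{\mathbb Z}}
\def\om{\omega}
\def\eps{\varepsilon}
\def\flip{{\mathsf F}}
\def\ev{{\mathsf e}}
\def\od{{\mathsf o}}
\def\wt{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{examp}{Example}[section]

\begin{document}

\title[Ergodicity of disordered dual-unitary spin chains]
{Ergodicity and eigenstate thermalization for disordered dual-unitary spin chains}
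\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a sequence of independent random dual-unitary gates, we consider the automorphism of the quantum spin chain obtained by applying them in a brickwork pattern, with the same gates in every period. We prove that, if the gates interact and carry one-site disorder, however weak, then \emph{every} state is locally close to the trace at most sites and most times. In particular, with probability exponentially close to one, \emph{every} eigenvector of the finite chain is locally close to the maximally mixed state at all but a small fraction of the sites. This is the strong eigenstate thermalization hypothesis in spatially averaged form. The proof combines space-time duality with a rigidity theorem for a cohomological equation whose unknown is a translation-invariant state. Finally, for a qubit chain with Clifford disorder, we show that the dynamics is almost surely uniquely ergodic and minimal.
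\end{abstract}

\maketitle

\section{Introduction}

The skew-products of Anzai \cite{A} became a standard tool after Furstenberg \cite{Fu} found that their unique ergodicity can be read off a family of cohomological equations. Non-commutative counterparts of this theory have been developed on the non-commutative torus \cite{DFGR} and on crossed products \cite{DFR}. For actions of amenable groups this was done by Crismale, Del Vecchio, Griseta and Rossi \cite{CDGR}, who also determine all invariant states. All these systems are built over a base which is already uniquely ergodic. The problem that lies behind the subject, and is recalled at the beginning of \cite{DFGR}, is the ergodic hypothesis of statistical mechanics. There the dynamics comes from a local interaction, and no such base is available.

For a periodically driven quantum spin chain the hypothesis takes a sharp form. Energy is not conserved, and a typical interacting chain is expected to bring every initial state to the trace, that is to infinite temperature \cite{DR, LDM}. Correspondingly, every eigenvector of the one-period unitary of a long finite chain should look locally like the trace. This is the strong form \cite{KIH} of the eigenstate thermalization hypothesis of Deutsch and Srednicki \cite{De, Sr}. The difficulty lies in the word \emph{every}. Weak forms, which allow a small or even exponentially small fraction of exceptional eigenvectors, hold for integrable systems as well \cite{BKL, Mo}. The strong form is a theorem for Wigner matrices \cite{CES}, which have no spatial structure. We know of no earlier proof for a family of interacting nearest-neighbour chains with fixed local dimension, even after averaging over the sites.

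The chains about which most is known are the dual-unitary circuits \cite{AWGG, BKP1, BKP2, GL}, whose gates remain unitary when space and time are exchanged. Their two-point functions in the trace can be computed \cite{BKP2}, and a special class of matrix product states is known to thermalize \cite{PBCP}. In the presence of one-site disorder, Bertini, Kos and Prosen \cite{BKP3} proved that the averaged spectral form factor is that of a random matrix. Eigenstate thermalization for these circuits was investigated in \cite{FP}. None of this rules out exceptional states, and some chaotic dual-unitary circuits do have non-thermal eigenvectors \cite{LDPG}.

Our main result, Theorem \ref{main}, is that one-site disorder removes all exceptional states, up to a set of sites of vanishing density. Let $\Phi_U$ be the one-period automorphism of the chain $\ga=\bigotimes_\bz M_d$ and let $\tau$ be the trace. For any $d\geq2$, any interacting dual-unitary gate and arbitrarily weak one-site disorder, we prove that almost surely
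\begin{equation*}
\lim_{L,T\to\infty}\ \sup_{\varphi}\ \frac1{LT}\sum_{j=0}^{L-1}\sum_{t=1}^{T}
\big\|(\varphi\circ\Phi_U^t-\tau)|_{\ga_{[j,j+r)}}\big\|=0\,,\quad r\geq1\,.
\end{equation*}
The supremum runs over all states of $\ga$, so that $\varphi$ may be arbitrarily entangled and may be chosen with full knowledge of the disorder. Any given accuracy is reached with probability $1-e^{-cL}$, and it survives small perturbations of the gates which need not be dual-unitary. The statement about all eigenvectors is Corollary \ref{eth}.

The paper is organized as follows. Section \ref{prel} fixes the notation and the hypothesis on the disorder.

In Section \ref{cohom} we consider a spin chain driven by independent random automorphisms $g_{\xi_0},g_{\xi_1},\dots$, which are local and commute with translations. We study the cohomological equation
\begin{equation*}
\phi(\theta\xi)=\phi(\xi)\circ g_{\xi_0}\,,
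\end{equation*}
where $\theta$ is the Bernoulli shift and $\phi$ takes values in the translation-invariant states. Theorem \ref{rigid} says that all measurable solutions are constant. It is modelled on the invariance principle of Ledrappier \cite{L} and Avila and Viana \cite{AV}, with the affinity of the mean entropy in place of the vanishing of Lyapunov exponents.

Exchanging space and time turns a circuit which is random in space and periodic in time into a system of exactly this kind. In Section \ref{dualerg} we deduce that this dual system thermalizes uniformly in the initial state.

Section \ref{transfer} carries the conclusion back to the original chain. This is not a formal step, since an arbitrary state of the original chain does not define a state of the dual one. We bound a generating function on a half-disc instead, and use the maximum principle. This use of complex analysis was suggested by the multivariate trace inequalities of Sutter, Berta and Tomamichel \cite{SBT}. The main theorem and its corollaries follow in Section \ref{results}.

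In Section \ref{clifford} we remove the spatial average for a qubit chain with Clifford disorder. Theorem \ref{strict} shows that this nearest-neighbour dynamics is almost surely uniquely ergodic, and minimal in the sense of Longo and Peligrad \cite{LP}. Its last step is the anticommutation argument used for binary shifts in \cite{NST, NT}. Invariant states of translation-invariant Clifford dynamics were studied in \cite{GUWZ}. Four elementary lemmas are gathered in the Appendix.

Our method gives no rate in $T$. It also does not cover the kicked Ising chain of \cite{BKP1}, whose disorder is abelian. The main question we leave open is whether the spatial average can always be dropped: under the hypothesis of Theorem \ref{main}, is $\Phi_U$ almost surely uniquely ergodic?

\section{Preliminaries}\label{prel}

\subsection{Spin chains and circuits}
Fix $d\geq2$. By a spin chain we mean the $C^*$-algebra $\ga=\bigotimes_{j\in\bz}M_d$. We write $\ga_I$ for the subalgebra of the sites in $I$, $\tau$ for the tracial state and $\lambda$ for the translation by one site to the right.

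A \emph{gate} is a unitary on $\bc^d\otimes\bc^d$. Given a sequence of gates $U=(U_x)_{x\in\bz}$, we let $U_x$ act on the sites $x,x+1$. We form the two layers $V_0=\bigotimes_{x\text{ even}}U_x$ and $V_1=\bigotimes_{x\text{ odd}}U_x$. These infinite products are formal, but
\begin{equation*}
\Phi_U(a):=V_0^*V_1^*aV_1V_0
\end{equation*}
makes sense for local $a$ and defines an automorphism of $\ga$. If $a\in\ga_{[j,k]}$, then $\Phi_U^t(a)$ lies in $\ga_{[j-2t,k+2t]}$ and depends only on the gates acting inside that interval. The quantity we aim to estimate is
\begin{equation*}
\Delta_r(U;L,T):=\sup_{\varphi\in\cs(\ga)}\frac1{LT}\sum_{j=0}^{L-1}\sum_{t=1}^{T}
\big\|(\varphi\circ\Phi_U^t-\tau)|_{\ga_{[j,j+r)}}\big\|\,,
\end{equation*}
where $\cs(\ga)$ is the state space. Each norm in the sum is the trace norm of a difference of density matrices, and is at most $2$.

\subsection{Dual-unitary gates}
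The \emph{dual} of an operator $G$ on $\bc^d\otimes\bc^d$ is defined by
\begin{equation}\label{dual}
\langle j,l|\wt G|i,k\rangle:=\langle k,l|G|i,j\rangle\,.
\end{equation}
This operation is an involution. A gate $G$ is \emph{dual-unitary} if $\wt G$ is unitary too. For one-site matrices $a,b,a',b'$ one has
\begin{equation}\label{dress}
\big((a\otimes b)G(a'\otimes b')\big)^{\sim}=(b'^{\,\mathsf T}\otimes b)\,\wt G\,(a'\otimes a^{\mathsf T})\,.
\end{equation}
The dual of the identity has rank one, so a product gate $a\otimes b$ is never dual-unitary. The flip $\flip$ is its own dual. A dual-unitary gate is called \emph{interacting} if it is not of the form $(a\otimes b)\flip$. By \eqref{dress}, $G$ is interacting if and only if $\wt G$ is.

Written in coordinates, the relations $\wt G^*\wt G=1=\wt G\wt G^*$ say that
\begin{equation}\label{ptrace}
\Tr_2\big(G(y\otimes1)G^*\big)=\Tr(y)1=\Tr_1\big(G(1\otimes y)G^*\big)\,,\quad y\in M_d\,,
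\end{equation}
where $\Tr_i$ is the partial trace over the $i$-th factor.

\begin{defin}
Let $\mu$ be a Borel probability measure on the set of dual-unitary gates. Let $H_\mu$ be the closed subgroup of $U(d^2)$ generated by the scalars and the elements $\wt G_1^*\wt G_2$, with $G_1,G_2\in\supp\mu$. We say that $\mu$ is \emph{admissible} if $\supp\mu$ contains an interacting gate and $H_\mu$ contains $H:=\{a\otimes b:a,b\in U(d)\}$.
\end{defin}

\begin{examp}\label{onsite}
Let $G$ be any interacting dual-unitary gate. For instance, take $G=\flip D$ with $D$ a diagonal unitary which is not a product; for qubits, $G=\flip\exp(iJ\sigma^z\otimes\sigma^z)$ with $J\notin\frac\pi2\bz$. Set
\begin{equation}\label{model}
U_x=(w_x\otimes1)\,G\,(w'_x\otimes1)\,,
\end{equation}
where the $w_x,w'_x$ are i.i.d.\ random elements of $SU(d)$. This is the clean circuit with gate $G$, in which each site undergoes a random rotation between consecutive layers, and the rotations repeat in every period. It is the kind of model considered in \cite{BKP3}. By \eqref{dress}, $\wt U_x=\wt G(w'_x\otimes w_x^{\mathsf T})$. Hence the law of $U_x$ is admissible whenever the support of the law of $w_x$ has non-empty interior, however small. Since $SU(d)$ is topologically generated by two elements, some finitely supported laws will also do.
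\end{examp}

\subsection{Entropy}
Let $\gd$ be a spin chain and let $\cs^\lambda(\gd)$ be its compact convex set of translation-invariant states. We denote by $S_\ell(\om)$ the von Neumann entropy, and by $D_\ell(\om\|\om')$ the relative entropy, of the restrictions to $\gd_{[-\ell,\ell]}$. Relative entropy is non-negative, vanishes only on equal states, and decreases under restriction to a subalgebra \cite{OP}. On $\cs^\lambda(\gd)$ the mean entropy
\begin{equation*}
s(\om)=\lim_\ell\frac{S_\ell(\om)}{2\ell+1}=\inf_\ell\frac{S_\ell(\om)}{2\ell+1}
\end{equation*}
exists and is affine \cite[Proposition 6.2.38]{BR}.

If $\om'$ is a random state and $\om''$ is its conditional expectation with respect to some $\sigma$-algebra, the definitions give
\begin{equation}\label{holevo}
\be D_\ell(\om'\|\om'')=\be S_\ell(\om'')-\be S_\ell(\om')\,.
\end{equation}

\section{Disordered dual-unitary dynamical systems}

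\subsection{The cohomological equation}\label{cohom}
Let $\Xi$ be a compact metric space with a fully supported probability measure. Let $\bp$ be the product measure on $\Xi^\bz$, and let $(\theta\xi)_k=\xi_{k+1}$. Let $(g_y)_{y\in\Xi}$ be a pointwise norm continuous family of automorphisms of a spin chain $\gd$. We assume that they commute with translations, and that for some $R\geq1$
\begin{equation*}
g_y^{\pm1}(\gd_{[-\ell,\ell]})\subset\gd_{[-\ell-R,\ell+R]}\,,\quad y\in\Xi\,,\ \ell\geq0\,.
\end{equation*}

\begin{thm}\label{rigid}
If a measurable map $\phi\colon\Xi^\bz\to\cs^\lambda(\gd)$ satisfies
\begin{equation}\label{coheq}
\phi(\theta\xi)=\phi(\xi)\circ g_{\xi_0}\,,\quad\bp\text{-a.e.},
\end{equation}
then it is almost everywhere equal to a single state, which is invariant under every $g_y$.
\end{thm}

\begin{proof}
Set $\phi^-=\be[\phi\mid\xi_k,k<0]$ and $\phi^0=\be[\phi\mid\xi_k,k\leq0]$, and define
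\begin{equation*}
J_\ell:=\be D_\ell(\phi\|\phi^-)\,,\qquad e_\ell:=\be D_\ell(\phi^0\|\phi^-)\,.
\end{equation*}
By \eqref{holevo} and dominated convergence, $J_\ell/(2\ell+1)$ tends to $\be s(\phi^-)-\be s(\phi)$. This is zero by Lemma \ref{bary}, applied to the conditional laws of $\phi$. Thus $J_\ell=o(\ell)$.

Again by \eqref{holevo}, $J_\ell=e_\ell+\be D_\ell(\phi\|\phi^0)$. Conditioning \eqref{coheq} on $(\xi_k)_{k\leq0}$ gives $\phi^0(\xi)\circ g_{\xi_0}=\phi^-(\theta\xi)$. Restricting from $\gd_{[-\ell,\ell]}$ to its subalgebra $g_{\xi_0}(\gd_{[-\ell+R,\ell-R]})$, we find
\begin{equation*}
\be D_\ell(\phi\|\phi^0)\geq\be D_{\ell-R}\big(\phi(\theta\xi)\,\|\,\phi^-(\theta\xi)\big)=J_{\ell-R}\,,\quad\ell\geq R\,.
\end{equation*}
Hence $e_\ell\leq J_\ell-J_{\ell-R}$. Since $e_\ell$ is non-decreasing, $ke_\ell\leq J_{\ell+kR}=o(k)$ for each fixed $\ell$. Therefore all $e_\ell$ vanish, and $\phi^0=\phi^-$ almost everywhere.

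For $n\geq0$ we have $\phi(\xi)=\phi(\theta^n\xi)\circ(g_{\xi_0}\cdots g_{\xi_{n-1}})^{-1}$, and the automorphism on the right depends only on $(\xi_k)_{k<n}$. Applying $\phi^0=\phi^-$ at $\theta^n\xi$ then gives
\begin{equation*}
\be[\phi\mid\xi_k,k\leq n]=\be[\phi\mid\xi_k,k<n]\,,\quad n\geq0\,.
\end{equation*}
By martingale convergence $\phi=\phi^-$, so $\phi$ is a function of $(\xi_k)_{k<0}$.

The same argument applies to the reversed sequence $\xi'_k=\xi_{-1-k}$ and the automorphisms $g_y^{-1}$. It shows that $\phi$ is also a function of $(\xi_k)_{k\geq0}$. By independence, $\phi$ is constant. Its value is invariant under almost every $g_y$ by \eqref{coheq}, and under all of them by continuity.
\end{proof}

\subsection{Ergodicity of the dual dynamics}\label{dualerg}
From now until the end of Section \ref{results}, the gates $U_x$ are independent with a common admissible law $\mu$.

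The \emph{dual chain} $\gb$ is a second copy of $\bigotimes_\bz M_d$, whose sites will stand for instants of time. For a gate $G$, let $\ev(G)$ be the automorphism of $\gb$ which conjugates by $G$ on all the pairs $(2k,2k+1)$. Define $\od(G)$ likewise on the pairs $(2k+1,2k+2)$. The gate $U_x$ determines the dual layer $\wt V_x$, which consists of copies of $\wt U_x$ on all the pairs $(s,s+1)$ with $s\equiv x\pmod2$.

Fix an even $r\geq2$. We group the gates into cells $\xi_k=(U_{kr},\dots,U_{kr+r-1})$, which are i.i.d.\ in $\Xi=(\supp\mu)^r$. For $y=(U_0,\dots,U_{r-1})$ we set $g_y(b)=\wt V_0^*\cdots\wt V_{r-1}^*\,b\,\wt V_{r-1}\cdots\wt V_0$, that is
\begin{equation}\label{gy}
g_y^{-1}=\od(\wt U_{r-1})\,\ev(\wt U_{r-2})\cdots\od(\wt U_1)\,\ev(\wt U_0)\,.
\end{equation}

To control absolute values of expectations we work with two copies of the chain. Let $\ck$ be the set of those states of $\gb\otimes\gb$ which are invariant under $\lambda^2\otimes\lambda^2$ and have the form
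\begin{equation}\label{mix}
\Omega=\int\om\otimes\om\,{\rm d}\nu(\om)
\end{equation}
for a probability measure $\nu$ on $\cs(\gb)$. It is compact, convex, and preserved by each $g_y\otimes g_y$.

\begin{prop}\label{unique}
The only state in $\ck$ which is invariant under all the $g_y\otimes g_y$ is $\tau\otimes\tau$.
\end{prop}

\begin{proof}
Let $\Omega$ be such a state, written as in \eqref{mix}. Let $\Gamma$ be the group of all automorphisms $g$ of $\gb$ with $\Omega\circ(g\otimes g)=\Omega$.

We first show that $\Gamma$ contains $\ev(G)$ and $\od(G)$ for every gate $G$. Comparing two instances of \eqref{gy} which differ only in $U_0$, we get $\ev(H_\mu)\subset\Gamma$. In particular $\od(H)=\ev(H)\subset\Gamma$. Fix an interacting $G_0\in\supp\mu$. The elements $\wt G_1\wt G_2^*$, with $G_1,G_2\in\supp\mu$, generate together with the scalars a dense subgroup of $\wt G_0H_\mu\wt G_0^*$. Varying only $U_{r-1}$ therefore gives $\od(\wt G_0H\wt G_0^*)\subset\Gamma$. Since $\wt G_0\notin H\cup H\flip$, Lemma \ref{generate} yields $\od(U(d^2))\subset\Gamma$. We may now cancel the first factor in \eqref{gy} and vary $U_{r-2}$. This gives $\ev(\wt G_0H\wt G_0^*)\subset\Gamma$, and so $\ev(U(d^2))\subset\Gamma$.

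The automorphism $\od(\flip)\ev(\flip)$ moves the even sites two steps to the right and the odd sites two steps to the left. Conjugating by its powers, we see that for every $m\in\bz$ and every gate $G$,
\begin{equation}\label{longrange}
\text{conjugation by $G$ on all the pairs $(2k,2k+2m+1)$ belongs to $\Gamma$.}
\end{equation}

Write $\bc^d$ as a tensor product of spaces of prime dimension. On $\bc^p$, with $\zeta=e^{2\pi i/p}$, we have the Weyl operators $X^aZ^b$, where $ZX=\zeta XZ$. Finite tensor products of Weyl operators span a dense subspace of $\gb$, and the non-scalar ones are traceless. It thus suffices to prove that
\begin{equation*}
\Omega(W\otimes W^*)=\int|\om(W)|^2\,{\rm d}\nu(\om)=0
\end{equation*}
for each non-scalar such product $W$. Choose one of the prime tensor factors, say $\bc^p$, in which $W$ is non-trivial. All the automorphisms below act on that factor only, so the other factors may be ignored.

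Up to a phase, $W$ is described by a non-zero quadruple $v=(a,a';b,b')$ of Laurent polynomials in $\bff_p[x^{\pm1}]$. The coefficients of $x^k$ in $a$ and $b$ are the exponents of $X$ and $Z$ at the site $2k$. Those in $a'$ and $b'$ are the exponents at the site $2k+1$. Write $\bar f(x)=f(x^{-1})$, and let $\CT$ denote the constant term. Then
\begin{equation*}
W(v)W(v_1)=\zeta^{\beta(v,v_1)-\beta(v_1,v)}W(v_1)W(v)\,,\qquad
\beta(v,v_1):=\CT\big(\bar b\,a_1+\bar b'a_1'\big)\,.
\end{equation*}
Use \eqref{longrange} with the diagonal gate $|i,j\rangle\mapsto\zeta^{ij}|i,j\rangle$ and with its conjugate by the Fourier transform. For all $f,h\in\bff_p[x^{\pm1}]$, we obtain elements of $\Gamma$ acting on quadruples by
\begin{equation*}
(b,b')\mapsto(b+\bar fa',\,b'+fa)\qquad\text{and}\qquad(a,a')\mapsto(a+\bar hb',\,a'+hb)\,,
\end{equation*}
respectively. Applying them in this order turns $v$ into
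\begin{equation*}
v_{f,h}=\big(a+\bar h(b'+fa),\ a'+h(b+\bar fa');\ b+\bar fa',\ b'+fa\big)\,.
\end{equation*}

Using $\ev(\flip)$ and one-site Fourier transforms, we may assume that $a\neq0$. We may also assume that $\rho:=a\bar b+\bar a'b'$ is non-zero. Indeed, a one-site diagonal unitary on the even sites replaces $b$ by $b+a$, and so adds $a\bar a\neq0$ to $\rho$.

Pick $\delta$ such that the coefficient $\rho_\delta$ of $x^\delta$ in $\rho$ is non-zero, and an integer $D$ larger than the difference between any two exponents occurring in $\rho$. Fix $n\geq1$ and consider the $p^{2n}$ pairs
\begin{equation*}
f=\sum_{k=1}^nf_kx^{M+kD}\,,\qquad h=\sum_{k=1}^nh_kx^{M+kD+\delta}\,,\qquad f_k,h_k\in\bff_p\,.
\end{equation*}
Let $(f,h)$ and $(f^\circ,h^\circ)$ be two of them, and expand $\beta(v_{f,h},v_{f^\circ,h^\circ})$. If $M$ is large, a term can have a non-zero constant coefficient only if it contains equally many barred and unbarred factors among $f,h,f^\circ,h^\circ$. The surviving terms which involve $(f,h)$ are $f\,\overline{h^\circ}\,\bar a'b'$ and $\bar f\,h^\circ\,\bar ab$. Hence
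\begin{equation*}
\beta(v_{f,h},v_{f^\circ,h^\circ})=q(f^\circ,h^\circ)+\CT\big(f\,\overline{h^\circ}\,\rho\big)
=q(f^\circ,h^\circ)+\rho_\delta\sum_{k=1}^nf_kh_k^\circ
\end{equation*}
for some function $q$. The matrix of commutation phases of the operators $W(v_{f,h})$ is therefore conjugate, by a diagonal unitary, to the matrix with entries $\zeta^{\rho_\delta\sum_k(f_kh_k^\circ-f_k^\circ h_k)}$. This is $p^n$ times a unitary. By Lemma \ref{commut},
\begin{equation*}
\sum_{f,h}|\om(W(v_{f,h}))|^2\leq p^n\,,\quad\om\in\cs(\gb)\,.
\end{equation*}
Up to phases, these $p^{2n}$ operators lie in the $\Gamma$-orbit of $W$. Integrating against $\nu$ gives $\Omega(W\otimes W^*)\leq p^{-n}$, and $n$ is arbitrary.
\end{proof}

Combining this with Theorem \ref{rigid}, we get an ergodic theorem for the dual dynamics in which the initial state may depend on the whole random sequence.

\begin{prop}\label{dualthm}
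Let $Q\colon\Xi\to\gb$ be continuous, with $\|Q(y)\|\leq1$ and $\tau(Q(y))=0$ for all $y$. Set $Q_k=g_{\xi_0}\cdots g_{\xi_{k-1}}(Q(\xi_k))$ and
\begin{equation*}
\eta_{n,T}(\xi):=\sup_{\om\in\cs(\gb)}\bigg(\frac1{nT}\sum_{k=0}^{n-1}\sum_{t=1}^T\big|\om(\lambda^{2t}(Q_k))\big|^2\bigg)^{1/2}.
\end{equation*}
Then $\lim_{n\to\infty}\limsup_{T\to\infty}\be\,\eta_{n,T}=0$.
\end{prop}

\begin{proof}
Let $\eta_n(\xi)^2=\max_{\Omega\in\ck}\frac1n\sum_{k<n}\Omega(Q_k\otimes Q_k^*)$. For any states $\om_T$, the limit points of $\frac1T\sum_{t=1}^T(\om_T\circ\lambda^{2t})\otimes(\om_T\circ\lambda^{2t})$ lie in $\ck$. Thus $\limsup_T\eta_{n,T}\leq\eta_n$ pointwise. As all these functions are bounded by $1$, it is enough to show that $\be\,\eta_n^2\to0$.

On the compact space $\Xi^\bz\times\ck$ consider the skew-product homeomorphism and the continuous function
\begin{equation*}
\Theta(\xi,\Omega)=\big(\theta\xi,\ \Omega\circ(g_{\xi_0}\otimes g_{\xi_0})\big)\,,\qquad
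F(\xi,\Omega)=\Omega\big(Q(\xi_0)\otimes Q(\xi_0)^*\big)\,.
\end{equation*}
Using a countable dense subset of $\ck$, choose a Borel map $\xi\mapsto\Omega_n(\xi)$ which attains the maximum above to within $1/n$. Let $\pi_n$ be the average, over $0\leq k<n$, of the laws of $\Theta^k(\xi,\Omega_n(\xi))$. Then $\int F\,{\rm d}\pi_n\geq\be\,\eta_n^2-1/n$.

Any limit point $\pi$ of $(\pi_n)$ is $\Theta$-invariant and has first marginal $\bp$. Disintegrate $\pi$ over $\bp$, and let $\phi(\xi)\in\ck$ be the barycentre of the fibre measure at $\xi$. By invariance, $\phi$ solves \eqref{coheq} for the automorphisms $g_y\otimes g_y$. Here $\gb\otimes\gb$ is regarded as a spin chain whose sites consist of two consecutive sites of both copies. By Theorem \ref{rigid} and Proposition \ref{unique}, $\phi=\tau\otimes\tau$ almost everywhere. Hence $\int F\,{\rm d}\pi=\be|\tau(Q(\xi_0))|^2=0$.
\end{proof}

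\subsection{From the dual chain to the original one}\label{transfer}
We keep $r$ even, and fix $P=p_0\otimes\cdots\otimes p_{r-1}\in\ga_{[0,r)}$. Each $p_i$ is either $1$ or a traceless self-adjoint contraction, and not all of them are $1$. Such operators span the traceless part of $\ga_{[0,r)}$. We write $P_j=\lambda^j(P)$.

The counterpart of $P$ in the dual chain is defined as follows. Let $\check p_i$ be the matrix $p_i$ for even $i$, and $p_i^{\mathsf T}$ for odd $i$, placed at the site $0$ of $\gb$. For $y=(U_0,\dots,U_{r-1})$, let $\gamma_i(b)=\wt V_0^*\cdots\wt V_{i-1}^*\,b\,\wt V_{i-1}\cdots\wt V_0$ and
\begin{equation}\label{defQ}
Q(y):=\gamma_{r-1}(\check p_{r-1})\cdots\gamma_1(\check p_1)\,\check p_0\,.
\end{equation}

\begin{lem}\label{traceless}
For every $y\in\Xi$ one has $\tau(Q(y))=0$.
\end{lem}

\begin{proof}
Set $y_0=\check p_0$ and $y_i=\check p_i\wt V_{i-1}y_{i-1}\wt V_{i-1}^*$, so that $Q(y)=\gamma_{r-1}(y_{r-1})$. Let $i_0$ be the first index with $p_{i_0}\neq1$. Then $y_{i_0}=\check p_{i_0}$ is traceless. Suppose that $\wt V_{i_0}$ couples the site $0$ to the site $1$; the other case is the mirror image.

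We claim that $y_{i_0+m}$ is supported in $(-\infty,m]$ and has zero partial trace over the site $m$. This holds for $m=0$. If it holds for $m$, then $y_{i_0+m}$ is a sum of tensors which are traceless at $m$. The next layer couples $m$ to $m+1$, so by \eqref{ptrace} the result has zero partial trace over $m+1$. Multiplying by a matrix at the site $0$ does not affect this. The claim follows, and so does the lemma.
\end{proof}

For $L$ a multiple of $r$, define
\begin{equation*}
\Delta_P(L,T):=\sup_{\varphi\in\cs(\ga)}\frac r{LT}\sum_{j\in r\bz\cap[0,L)}\ \sum_{t=1}^T\big|\varphi(\Phi_U^t(P_j))\big|\,.
\end{equation*}

\begin{prop}\label{key}
One has $\lim_{T\to\infty}\limsup_{L\to\infty}\be\,\Delta_P(L,T)=0$.
\end{prop}

\begin{proof}
Fix $\kappa>0$ and $n\geq1$. Changing $L$ by a bounded amount changes $\Delta_P$ by $O(1/L)$, so we may take $L=Bnr$ with $B$ an integer. Fix the gates and a state $\varphi$. Let $\eps_{j,t}=\pm1$ be the sign of $\varphi(\Phi_U^t(P_j))$, and set
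\begin{gather*}
W_t(z):=\prod_{j\in r\bz\cap[0,L)}\Big(1+\frac{z\,\eps_{j,t}}TP_j\Big)\,,\\
\cz(z):=\varphi\big(\Phi_U^T(W_T(z))\cdots\Phi_U^1(W_1(z))\big)\,.
\end{gather*}
The polynomial $\cz$ satisfies
\begin{equation}\label{deriv}
\cz(0)=1\,,\qquad\cz'(0)=\frac1T\sum_{j,t}\big|\varphi(\Phi_U^t(P_j))\big|\,.
\end{equation}
It involves $BnT$ factors, and $\|1+iuP_j\|\leq e^{u^2/2}$ for real $u$. Hence
\begin{equation}\label{imag}
|\cz(iu)|\leq\exp\big(Bnu^2/2T\big)\,,\quad u\text{ real}.
\end{equation}
We next bound $\cz$ on the disc $|z|\leq\kappa$.

\smallskip\noindent
\emph{Step 1: exchanging space and time.} Let $\Lambda=[-2T,L+2T)$, and let $\bu$ be the product $V_1V_0$ formed only with the gates inside $\Lambda$. For $t\leq T$ we have $\Phi_U^t(W_t)=\bu^{-t}W_t\bu^t$. Therefore
\begin{equation*}
|\cz(z)|\leq\|\bu\,W_T\,\bu\cdots\bu\,W_1\,\bu\|\,.
\end{equation*}
This product has $m=2T+2$ layers. Denote by $\sigma_j(s)$ the basis label carried by the site $j$ after $s$ layers, $0\leq s\leq m$. Expand each $W_t$ into monomials in the $P_j$. A matrix entry of the product then becomes a sum, over labels, of products of the numbers
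\begin{equation*}
\langle\sigma_x(s+1),\sigma_{x+1}(s+1)|\,U_x\,|\sigma_x(s),\sigma_{x+1}(s)\rangle\,,\quad x\equiv s\!\!\pmod2\,.
\end{equation*}
Each $P_j$ that occurs in $W_t$ inserts the matrix $p_i$ on the wire $(j+i,2t)$, for $0\leq i<r$.

Freeze the labels on the four sides of the rectangle $\Lambda\times[0,m]$. This can be done in at most $d^{2|\Lambda|+2(m+1)}$ ways. The norm above is at most the sum of the moduli of the corresponding partial sums. The layers in which an end site of $\Lambda$ is idle merely force equalities between frozen labels.

We perform each partial sum from left to right. By \eqref{dual}, the gates on the bond $(x,x+1)$ combine into an operator $Y_x$ on $(\bc^d)^{\otimes[0,m]}$. It consists of copies of $\wt U_x$ on the pairs $(s,s+1)\subset[0,m]$ with $s\equiv x$. On the one remaining site $s_0$ it is the matrix unit $|\sigma_{x+1}(s_0)\rangle\langle\sigma_x(s_0)|$, where $s_0=m$ for even $x$ and $s_0=0$ for odd $x$. Thus $Y_x$ is a contraction, and
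\begin{equation}\label{pull}
b\,Y_x=Y_x\,(\wt V_x^*b\wt V_x)\,,\quad b\in\gb_{[1,m-1]}\,.
\end{equation}
For even $j$, the wire $(j,2t)$ joins the top of a gate $U_{j-1}$ to the bottom of a gate $U_j$. For odd $j$, it joins the bottom of a gate $U_{j-1}$ to the top of a gate $U_j$. A matrix $p$ on this wire is therefore inserted between $Y_{j-1}$ and $Y_j$, at the dual site $2t$, as $p$ if $j$ is even and as $p^{\mathsf T}$ if $j$ is odd.

The partial sum is thus a matrix entry of the ordered product of the $Y_x$, summed over the insertions. Split $[0,L)$ into $B$ blocks of length $nr$. Each $P_j$ lies in a single block, so the sum over insertions factorizes. Writing $K_i$ for the factor of the $i$-th block, we obtain
\begin{equation}\label{blocks}
|\cz(z)|\leq d^{\,2L+C_0T}\,\max\,\prod_{i=0}^{B-1}\|K_i\|\,.
\end{equation}
Here $C_0$ is an absolute constant, and the maximum is over the frozen labels.

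\smallskip\noindent
\emph{Step 2: the estimate for one block.} We consider $K_0$, the other blocks being translates of it. Index the possible insertions by $\alpha=(k,t)$, with $0\leq k<n$ and $1\leq t\leq T$, and set $u_\alpha=z\eps_{kr,t}/T$. Then
\begin{equation*}
K_0=\sum_E\Big(\prod_{\alpha\in E}u_\alpha\Big)K_E\,,\qquad\|K_E\|\leq1\,,\qquad\sum_\alpha|u_\alpha|\leq n\kappa\,.
\end{equation*}
The first sum runs over all sets $E$ of indices, and $K_E$ is the product $Y:=Y_{nr-1}\cdots Y_0$ with the insertions in $E$.

Call $(k,t)$ \emph{interior} if $nr<2t<m-nr$. Call $(k,t)$ and $(k',t')$ \emph{close} if $|t-t'|\leq nr$. Let $Q_k$ be as in Proposition \ref{dualthm}, with $Q$ given by \eqref{defQ}, and set $Q_\alpha=\lambda^{2t}(Q_k)$.

By \eqref{pull}, the matrices of an interior insertion can be moved to the right of $Y$. They stay supported in $[2t-nr,2t+nr]$, and their ordered product becomes $Q_\alpha$. Suppose that all elements of $E$ are interior and that no two distinct ones are close. Then these supports are disjoint, and
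\begin{equation*}
K_E=Y\prod_{\alpha\in E}Q_\alpha\,,
\end{equation*}
with commuting factors $Q_\alpha$.

Now let $A=\sum_{\alpha\text{ interior}}u_\alpha Q_\alpha$, and expand $Ye^A$ as a sum over tuples of indices. The tuples in which no two entries are close reproduce exactly the terms of $K_0$ just described. In each of the two expansions, the remaining terms have total norm at most
\begin{equation*}
e^{n\kappa}\Big(\sum_{\alpha\text{ not interior}}|u_\alpha|+\sum_{\alpha,\alpha'\text{ close}}|u_\alpha||u_{\alpha'}|\Big)
\leq\frac{C_1}{2T}\,,
\end{equation*}
where $C_1$ depends only on $n$, $r$ and $\kappa$. Thus $\|K_0\|\leq\|e^A\|+C_1/T$.

We have $\|e^A\|\leq\exp\|{\rm Re}\,A\|$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\|{\rm Re}\,A\|\leq\frac\kappa T\sup_{\om\in\cs(\gb)}\sum_\alpha|\om(Q_\alpha)|\leq n\kappa\,\eta_{n,T}(\xi)\,.
\end{equation*}
In conclusion, whatever the signs and the frozen labels,
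\begin{equation}\label{oneblock}
\log\|K_i\|\leq n\kappa\,\eta_{n,T}(\theta^{in}\xi)+C_1/T\,.
\end{equation}

\smallskip\noindent
\emph{Step 3: the maximum principle.} By \eqref{imag}, the function $\cz(z)\exp(Bnz^2/2T)$ has modulus at most $1$ on the imaginary axis. It has the same value and the same derivative at $0$ as $\cz$. By \eqref{blocks} and \eqref{oneblock}, on $|z|\leq\kappa$ the logarithm of its modulus is at most
\begin{equation*}
M:=(2L+C_0T)\log d+n\kappa\sum_{i=0}^{B-1}\eta_{n,T}(\theta^{in}\xi)+\frac{BC_1}T+\frac{Bn\kappa^2}{2T}\,.
\end{equation*}
Lemma \ref{halfdisc} gives $\cz'(0)\leq4M/\pi\kappa$. As $M$ does not depend on $\varphi$, it follows from \eqref{deriv} that $\Delta_P(L,T)\leq4M/(\pi\kappa Bn)$.

Taking expectations, and letting first $B\to\infty$ and then $T\to\infty$, we find
\begin{equation*}
\limsup_{T\to\infty}\limsup_{L\to\infty}\be\,\Delta_P(L,T)\leq
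\frac4\pi\Big(\frac{2r\log d}\kappa+\limsup_{T\to\infty}\be\,\eta_{n,T}\Big)\,.
\end{equation*}
By Lemma \ref{traceless} and Proposition \ref{dualthm}, the right-hand side tends to $0$ as $n$ and $\kappa$ tend to infinity.
\end{proof}

\subsection{Thermalization of all states and all eigenvectors}\label{results}
We can now prove the main result. The window length $r$ is no longer required to be even.

\begin{thm}\label{main}
Let the gates $U_x$ be independent with a common admissible law. For every $r\geq1$ and $\eps>0$ there are $\delta,c>0$ and $L_1,T_1$ with the following property. For each $L\geq L_1$, with probability at least $1-e^{-cL}$, one has
\begin{equation*}
\Delta_r(U';L,T)\leq\eps
\end{equation*}
for all $T\geq T_1$ and all sequences of gates $U'$ such that $\|U'_x-U_x\|\leq\delta$ for $0\leq x<L-1$.

In particular, almost surely $\Delta_r(U;L,T)\to0$ as $L,T\to\infty$, for every $r$.
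\end{thm}

\begin{proof}
Choose an even $r'>r$. Each window $[j,j+r)$ lies in $[j',j'+r')$, where $j'=2\lfloor j/2\rfloor$. Fix a basis of the traceless part of $\ga_{[0,r')}$ made of operators $P$ as in Section \ref{transfer}. There is a constant $C$ such that, for every state $\psi$,
\begin{equation*}
\big\|(\psi-\tau)|_{\ga_{[j,j+r)}}\big\|\leq C\sum_P|\psi(P_{j'})|\,.
\end{equation*}
The even integers $j'$ fall into finitely many classes modulo $r'$, and the law of $U$ is invariant under even shifts. Proposition \ref{key} therefore gives $\lim_T\limsup_L\be\,\Delta_r(U;L,T)=0$. Fix $T_0$ and an even $L_0$ with $\be\,\Delta_r(U;L_0,T_0)<\eps/4$.

For any sequence of gates $U'$, set
\begin{equation*}
X_k(U'):=\Delta_r\big((U'_{x+kL_0})_{x\in\bz};L_0,T_0\big)\,.
\end{equation*}
This is a uniformly continuous function of the gates $U'_x$ with
\begin{equation*}
kL_0-2T_0\leq x<(k+1)L_0+r+2T_0\,.
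\end{equation*}
Let $I$ be the set of those $k$ for which all such $x$ lie in $[0,L-1)$. Cut the sum defining $\Delta_r(U';L,T)$ into rectangles of size $L_0\times T_0$. Each $\varphi\circ\Phi_{U'}^{iT_0}$ is again a state, so
\begin{equation*}
\Delta_r(U';L,T)\leq\frac{L_0}L\sum_{k\in I}X_k(U')+\frac{2T_0}T+\frac{C'}L\,,
\end{equation*}
with $C'$ depending only on $L_0$, $T_0$ and $r$.

Choose $\delta$ so small that $X_k(U')\leq X_k(U)+\eps/4$ for $k\in I$, whenever $U'$ is as in the statement. The variables $X_k(U)$ take values in $[0,2]$ and have mean less than $\eps/4$. They split into a bounded number of i.i.d.\ subsequences. By Hoeffding's inequality, their average over $I$ is at most $\eps/2$ outside an event of probability $e^{-cL}$, for some $c>0$ and all large $L$. Taking $T_1$ and $L_1$ so large that $2T_0/T_1+C'/L_1\leq\eps/4$ proves the first statement. The second follows by the Borel--Cantelli lemma.
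\end{proof}

Let $\bu_L$ be the one-period unitary of the open chain on the sites $0,\dots,L-1$. It is the product $V_1V_0$ formed with the gates $U_x$, $0\leq x<L-1$. For a unit vector $\psi\in(\bc^d)^{\otimes L}$, let $\rho_{\psi,j}$ be its reduced density matrix on $[j,j+r)$.

\begin{cor}[Strong eigenstate thermalization]\label{eth}
For every $r\geq1$ and $\eps>0$ there is $c>0$ such that, for all large $L$, with probability at least $1-e^{-cL}$ every normalized eigenvector $\psi$ of $\bu_L$ satisfies
\begin{equation*}
\frac1L\sum_{j=0}^{L-r}\big\|\rho_{\psi,j}-d^{-r}1\big\|_1\leq\eps\,.
\end{equation*}
\end{cor}

\begin{proof}
Take $U'_x=U_x$ for $0\leq x<L-1$, and $U'_x=1$ otherwise. The vector state of $\psi$, tensored with the trace on the remaining sites, is $\Phi_{U'}$-invariant. The left-hand side is thus at most $\Delta_r(U';L,T)$ for every $T$, and Theorem \ref{main} applies.
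\end{proof}

The theorem can also be phrased as uniqueness of an invariant extension, in the spirit of \cite{AD, CDGR}. Let $X_0=(\supp\mu)^\bz$ with the product measure $\bp$, and let $\vartheta$ be the shift $(\vartheta U)_x=U_{x+2}$. On $C(X_0,\ga)$ we have two commuting automorphisms,
\begin{equation*}
(\Phi f)(U)=\Phi_U(f(U))\,,\qquad(\Sigma f)(U)=\lambda^2(f(\vartheta U))\,.
\end{equation*}
They define a non-commutative skew-product extension of the Bernoulli shift.

\begin{cor}
The state $\bp\otimes\tau$ is the only extension of $\bp$ from $C(X_0)$ to $C(X_0,\ga)$ which is invariant under $\Phi$ and $\Sigma$.
\end{cor}

\begin{proof}
Since $C(X_0)$ is central, any extension has the form $f\mapsto\be\,\varphi_U(f(U))$ for an essentially unique measurable family of states $\varphi_U$. Invariance means that $\varphi_U\circ\Phi_U=\varphi_U$ and $\varphi_U\circ\lambda^2=\varphi_{\vartheta U}$ almost surely. Hence $\be\|(\varphi_U-\tau)|_{\ga_{[j,j+r)}}\|$ is $2$-periodic in $j$. Its average over $0\leq j<L$ is at most $\be\,\Delta_r(U;L,T)$, which tends to $0$. So $\varphi_U=\tau$ almost surely.
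\end{proof}

\subsection{Unique ergodicity and minimality}\label{clifford}
We end with an instance of \eqref{model} for which no spatial average is needed. Its law is not admissible, and the proof does not use Theorem \ref{main}.

Let $d=2$ and $G=\flip\cdot{\rm diag}(1,1,1,-1)$. Let the $w_x,w'_x$ be independent and uniformly distributed on the one-qubit Clifford group. This is the normalizer of the Pauli matrices, a group of order $24$ modulo phases.

\begin{thm}\label{strict}
For almost every realization of these gates,
\begin{equation*}
\lim_{T\to\infty}\ \sup_{\varphi\in\cs(\ga)}\frac1T\sum_{t=1}^T\big|\varphi(\Phi_U^t(a))-\tau(a)\big|=0\,,\quad a\in\ga\,.
\end{equation*}
In particular, $\tau$ is the only $\Phi_U$-invariant state, and $\ga$ has no invariant hereditary $C^*$-subalgebras other than $\{0\}$ and $\ga$.
\end{thm}

\begin{proof}
It is enough to prove the limit, almost surely, for a fixed tensor product $P\neq1$ of Pauli matrices. Up to a phase, such a product is labelled by a finitely supported sequence of vectors $(a,b)\in\bff_2^2$, which stand for $X^aZ^b$. Two products commute or anticommute according as the sum over the sites of $\langle(a,b),(a',b')\rangle=ab'+a'b$ is $0$ or $1$.

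The unitaries $w_x,w'_x$ act on labels as independent uniform elements of $SL_2(\bff_2)$, which we denote by the same symbols. This group is transitive on the three non-zero vectors. Let $N(a,b)=(0,a)$, so that $N^2=0$. Conjugation by $U_x$ sends the input labels $(y_1,y_2)$ to the output labels
\begin{equation}\label{gate}
z_1=w_x(y_2+Nw'_xy_1)\,,\qquad z_2=w'_xy_1+Ny_2\,.
\end{equation}
The inverse map has the same form, with $(w_x,w'_x)$ replaced by $(w_x'^{-1},w_x^{-1})$. Solving \eqref{gate} for the labels at the left site gives
\begin{equation}\label{side}
y_1=w_x'^{-1}(z_2+Ny_2)\,,\qquad z_1=w_x(y_2+Nz_2)\,.
\end{equation}

Let $v(s)=(v_j(s))_j$, $s\in\bz$, be the label of $P$ after $s$ layers, so that $v(2t)$ labels $\Phi_U^{-t}(P)$. The layers preserve the pairing and have period two. Hence $c(n):=\langle v(s),v(s+2n)\rangle$ does not depend on $s$. The operators $\Phi_U^t(P)$ and $\Phi_U^{t+n}(P)$ anticommute exactly when $c(n)=1$.

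\smallskip\noindent
\emph{Step 1: almost surely the right end of $\supp v(s)$ tends to $+\infty$ as $s\to\pm\infty$.} By the form of the inverse map, we need only consider $s\to+\infty$. Suppose the right end is the left input of the next gate. By \eqref{gate} it moves one site to the right and is again a left input, so it goes on moving right forever. If it is a right input, then either it stays in place and becomes a left input, or it moves one site to the left and is again a right input. The mirror statements hold for the left end.

Thus, if the claim fails, the right end moves left at every step, and so eventually does the left end. For all $x$ far enough to the left, the history $v_x=(v_x(s))_{s\geq0}$, extended by zero to $s<0$, is then non-zero and finitely supported. It is obtained from $v_{x+1}$ by \eqref{side}. Its first non-zero time $f_x$ satisfies $f_x=f_{x+1}+1$.

There are countably many pairs consisting of a site and a non-zero finitely supported history at that site. Fix one, and generate the histories to its left by \eqref{side}. It suffices to show that, given the gates with index at least $x+2$, the event $f_x=f_{x+1}+1$ has probability at most $2/3$. Note that this event does not involve $U_x$, because $w_x$ and $w'_x$ do not alter supports in \eqref{side}.

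By \eqref{side}, there is a sequence $u$, determined by $v_{x+2}$, such that $v_{x+1}(s)$ equals $w_{x+1}u(s)$ for $s\equiv x$ and $w_{x+1}'^{-1}u(s)$ for $s\not\equiv x$. Its first non-zero time is $f=f_{x+1}$. If $f\not\equiv x$, then \eqref{side} gives $f_x=f-1$. If $f\equiv x$, then $f_x=f+1$ requires
\begin{equation*}
w_{x+1}'^{-1}u(f+1)=Nw_{x+1}u(f)\,.
\end{equation*}
The two sides are conditionally independent. The right-hand side takes two values, with probabilities $1/3$ and $2/3$. This proves the claim.

\smallskip\noindent
\emph{Step 2: almost surely the sequence $c$ contains arbitrarily long runs of ones.} Let $x$ lie to the right of $\supp v(0)$. Let $s_+(x)>0$ and $s_-(x)<0$ be the first times, forwards and backwards, at which the support reaches $x$. They are finite by Step 1. As shown there, the right end then keeps moving right, so $s_\pm(x+1)=s_\pm(x)\pm1$. Moreover, $s_+(x)\equiv x$ and $s_-(x)\not\equiv x$ modulo $2$. Hence
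\begin{equation*}
n(x):=\tfrac12\big(s_+(x)+1-s_-(x)\big)
\end{equation*}
is an integer, and $n(x+1)=n(x)+1$.

The times $s_\pm(x)$ and the labels $v(s_\pm(x))$ depend only on the gates with index less than $x$. Let $p_x,q_x\neq0$ be the entries of $v(s_+(x))$ and $v(s_-(x))$ at the site $x$. By \eqref{gate}, the entry of $v(s_+(x)+1)$ at $x$ is $w_xNw'_xp_x$, and its entries to the left of $x$ do not involve $U_x$. Therefore
\begin{equation*}
c(n(x))=\big\langle v(s_-(x)),v(s_+(x)+1)\big\rangle=c'_x+\langle q_x,w_xNw'_xp_x\rangle\,,
\end{equation*}
where $c'_x$ depends only on the gates with index less than $x$. Given those gates, the last term equals $1$ with probability $\frac23\cdot\frac23=\frac49$. So $c(n(x))=1$ with conditional probability at least $4/9$, while the values $c(n(x'))$ with $x'<x$ are already determined. The assertion follows.

\smallskip\noindent
\emph{Step 3: conclusion.} By Step 2 we can choose inductively $0=n_1<n_2<\cdots$ with $c(n_k-n_i)=1$ whenever $i<k$. For each $t$, the operators $\Phi_U^{t+n_i}(P)$, $i\leq k$, anticommute pairwise. Their matrix of commutation phases has largest eigenvalue at most $2$. Lemma \ref{commut} gives $\sum_{i\leq k}\varphi(\Phi_U^{t+n_i}(P))^2\leq2$ for every state $\varphi$. Averaging over $t$, we get
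\begin{equation*}
\frac1T\sum_{t=1}^T\varphi(\Phi_U^t(P))^2\leq\frac2k+\frac{2n_k}T\,.
\end{equation*}
Since $k$ is arbitrary, the limit in the statement follows, and with it unique ergodicity.

Finally, the Ces\`aro averages of a non-zero positive element $a$ converge in norm to $\tau(a)1$, and $\tau(a)>0$. So every non-zero invariant hereditary $C^*$-subalgebra contains $1$.
\end{proof}

\appendix
\section{}
The four lemmas below are essentially known, and we include their short proofs.

\begin{lem}\label{bary}
If $\nu$ is a probability measure on $\cs^\lambda(\gd)$ with barycentre $\bar\om$, then $s(\bar\om)=\int s\,{\rm d}\nu$.
\end{lem}

\begin{proof}
The inequality $\geq$ follows from the concavity of $S_\ell$. For the converse, fix $\ell$. Partition $\cs^\lambda(\gd)$ into finitely many Borel sets such that $S_\ell$ oscillates by less than $1$ on the closed convex hull of each. The state $\bar\om$ is a finite convex combination of the barycentres of these sets. Since $s$ is affine and $s\leq S_\ell/(2\ell+1)$, we obtain $s(\bar\om)\leq(\int S_\ell\,{\rm d}\nu+1)/(2\ell+1)$. Now let $\ell\to\infty$.
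\end{proof}

The next lemma goes back to \cite{BB}.

\begin{lem}\label{generate}
If $G\in U(d^2)$ does not belong to $H\cup H\flip$, then $H$ and $GHG^*$ generate a dense subgroup of $U(d^2)$.
\end{lem}

\begin{proof}
Let $\mathfrak h$ be the Lie algebra of $H$. Its orthogonal complement in $\mathfrak u(d^2)$ is an irreducible $H$-module, with complexification $\mathfrak{sl}_d\otimes\mathfrak{sl}_d$. The Lie algebra of the closed group in question is therefore either $\mathfrak u(d^2)$ or $\mathfrak h$. In the second case $G\mathfrak hG^*=\mathfrak h$. Conjugation by $G$ then permutes the two simple ideals of $\mathfrak h$, and hence the algebras $M_d\otimes1$ and $1\otimes M_d$. This forces $G\in H\cup H\flip$.
\end{proof}

Bounds of the following kind are often used for families of Pauli operators, see {\it e.g.} \cite{HO}.

\begin{lem}\label{commut}
Let $W_1,\dots,W_k$ be unitaries with $W_iW_j=s_{ij}W_jW_i$ for scalars $s_{ij}$. For every state $\om$, the sum $\sum_i|\om(W_i)|^2$ is at most the largest eigenvalue of the Hermitian matrix $(s_{ij})$.
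\end{lem}

\begin{proof}
Set $u_i=\om(W_i)$ and $X=\sum_i\bar u_iW_i$, so that $\om(X)=\sum_i|u_i|^2$. Since $W_i^*W_j=\bar s_{ij}W_jW_i^*$, we have
\begin{equation*}
\om(X)^2\leq\om(X^*X)=\sum_{i,j}\bar s_{ij}C_{ji}\,,\qquad C_{ji}:=\bar u_ju_i\,\om(W_jW_i^*)\,.
\end{equation*}
The matrix $C$ is positive and has trace $\om(X)$. The right-hand side is thus at most $\om(X)$ times the largest eigenvalue of $(s_{ij})$.
\end{proof}

\begin{lem}\label{halfdisc}
Let $f$ be entire, with $f(0)=1$, and let $\kappa>0$ and $M\geq0$. Suppose that $|f|\leq1$ on the segment $[-i\kappa,i\kappa]$ and $|f|\leq e^M$ on the circle $|z|=\kappa$. Then ${\rm Re}\,f'(0)\leq4M/\pi\kappa$.
\end{lem}

\begin{proof}
The function $h(z)=\frac2\pi\arg\frac{\kappa+iz}{\kappa-iz}$ is bounded and harmonic on the right half-disc. It equals $0$ on the open diameter and $1$ on the open arc. Since $\log|f|$ is subharmonic and bounded above, $\log|f|\leq Mh$ on the half-disc. For $0<x<\kappa$ this reads $\log|f(x)|\leq\frac{4M}\pi\arctan(x/\kappa)$. Divide by $x$ and let $x\to0$.
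\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} B. Abadie, K. Dykema, {\it Unique ergodicity of free shifts and some other automorphisms of $C^*$-algebras}, J. Operator Theory {\bf 61} (2009), 279--294.

\bibitem{AWGG} M. Akila, D. Waltner, B. Gutkin, T. Guhr, {\it Particle-time duality in the kicked Ising spin chain}, J. Phys. A {\bf 49} (2016), 375101.

\bibitem{A} H. Anzai, {\it Ergodic skew product transformations on the torus}, Osaka Math. J. {\bf 3} (1951), 83--99.

\bibitem{AV} A. Avila, M. Viana, {\it Extremal Lyapunov exponents: an invariance principle and applications}, Invent. Math. {\bf 181} (2010), 115--178.

\bibitem{BKP1} B. Bertini, P. Kos, T. Prosen, {\it Exact spectral form factor in a minimal model of many-body quantum chaos}, Phys. Rev. Lett. {\bf 121} (2018), 264101.

\bibitem{BKP2} B. Bertini, P. Kos, T. Prosen, {\it Exact correlation functions for dual-unitary lattice models in $1+1$ dimensions}, Phys. Rev. Lett. {\bf 123} (2019), 210601.

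\bibitem{BKP3} B. Bertini, P. Kos, T. Prosen, {\it Random matrix spectral form factor of dual-unitary quantum circuits}, Comm. Math. Phys. {\bf 387} (2021), 597--620.

\bibitem{BKL} G. Biroli, C. Kollath, A. M. L\"auchli, {\it Effect of rare fluctuations on the thermalization of isolated quantum systems}, Phys. Rev. Lett. {\bf 105} (2010), 250401.

\bibitem{BR} O. Bratteli, D. W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{BB} J.-L. Brylinski, R. Brylinski, {\it Universal quantum gates}, in: Mathematics of Quantum Computation, Chapman \& Hall/CRC, 2002.

\bibitem{CES} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, {\it Eigenstate thermalization hypothesis for Wigner matrices}, Comm. Math. Phys. {\bf 388} (2021), 1005--1048.

\bibitem{CDGR} V. Crismale, S. Del Vecchio, M. E. Griseta, S. Rossi, {\it Non-commutative skew-product extension dynamical systems}, arXiv:2410.07255.

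\bibitem{DR} L. D'Alessio, M. Rigol, {\it Long-time behavior of isolated periodically driven interacting lattice systems}, Phys. Rev. X {\bf 4} (2014), 041048.

\bibitem{DFGR} S. Del Vecchio, F. Fidaleo, L. Giorgetti, S. Rossi, {\it Ergodic properties of the Anzai skew-product for the noncommutative torus}, arXiv:1910.11839.

\bibitem{DFR} S. Del Vecchio, F. Fidaleo, S. Rossi, {\it Skew-product dynamical systems for crossed product $C^*$-algebras and their ergodic properties}, arXiv:2105.00197.

\bibitem{De} J. M. Deutsch, {\it Quantum statistical mechanics in a closed system}, Phys. Rev. A {\bf 43} (1991), 2046--2049.

\bibitem{FP} F. Fritzsch, T. Prosen, {\it Eigenstate thermalization in dual-unitary quantum circuits: asymptotics of spectral functions}, Phys. Rev. E {\bf 103} (2021), 062133.

\bibitem{Fu} H. Furstenberg, {\it Strict ergodicity and transformation of the torus}, Amer. J. Math. {\bf 83} (1961), 573--601.

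\bibitem{GL} S. Gopalakrishnan, A. Lamacraft, {\it Unitary circuits of finite depth and infinite width from quantum channels}, Phys. Rev. B {\bf 100} (2019), 064309.

\bibitem{GUWZ} J. G\"utschow, S. Uphoff, R. F. Werner, Z. Zimbor\'as, {\it Time asymptotics and entanglement generation of Clifford quantum cellular automata}, J. Math. Phys. {\bf 51} (2010), 015203.

\bibitem{HO} M. B. Hastings, R. O'Donnell, {\it Optimizing strongly interacting fermionic Hamiltonians}, Proc. 54th ACM Symposium on Theory of Computing, 2022.

\bibitem{KIH} H. Kim, T. N. Ikeda, D. A. Huse, {\it Testing whether all eigenstates obey the eigenstate thermalization hypothesis}, Phys. Rev. E {\bf 90} (2014), 052105.

\bibitem{LDM} A. Lazarides, A. Das, R. Moessner, {\it Equilibrium states of generic quantum systems subject to periodic driving}, Phys. Rev. E {\bf 90} (2014), 012110.

\bibitem{L} F. Ledrappier, {\it Positivity of the exponent for stationary sequences of matrices}, in: Lyapunov Exponents, Lecture Notes in Math. {\bf 1186}, Springer, 1986, 56--73.

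\bibitem{LDPG} L. Logari\'c, S. Dooley, S. Pappalardi, J. Goold, {\it Quantum many-body scars in dual-unitary circuits}, Phys. Rev. Lett. {\bf 132} (2024), 010401.

\bibitem{LP} R. Longo, C. Peligrad, {\it Noncommutative topological dynamics and compact actions on $C^*$-algebras}, J. Funct. Anal. {\bf 58} (1984), 157--174.

\bibitem{Mo} T. Mori, {\it Weak eigenstate thermalization with large deviation bound}, arXiv:1609.09776.

\bibitem{NST} H. Narnhofer, E. St\o rmer, W. Thirring, {\it $C^*$-dynamical systems for which the tensor product formula for entropy fails}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 961--968.

\bibitem{NT} H. Narnhofer, W. Thirring, {\it $C^*$-dynamical systems that are asymptotically highly anticommutative}, Lett. Math. Phys. {\bf 35} (1995), 145--154.

\bibitem{OP} M. Ohya, D. Petz, {\it Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{PBCP} L. Piroli, B. Bertini, J. I. Cirac, T. Prosen, {\it Exact dynamics in dual-unitary quantum circuits}, Phys. Rev. B {\bf 101} (2020), 094304.

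\bibitem{Sr} M. Srednicki, {\it Chaos and quantum thermalization}, Phys. Rev. E {\bf 50} (1994), 888--901.

\bibitem{SBT} D. Sutter, M. Berta, M. Tomamichel, {\it Multivariate trace inequalities}, Comm. Math. Phys. {\bf 352} (2017), 37--58.

\end{thebibliography}

\end{document}
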